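\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{microtype}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\IGL}{IGL}
\DeclareMathOperator{\key}{key}
\newcommand\eps{\varepsilon}
\def\DEF#1{\textbf{\emph{#1}}}

\begin{document}

\title{Computing the Inverse Geodesic Length\\ without Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adding $1/d(u,v)$ over all pairs of distinct vertices of a graph gives its inverse
geodesic length. Cabello proved that, for $n$-vertex graphs with positive edge lengths,
this number can be computed in $\tilde O(n^{9/5})$ time if the graph is planar, and in
near-linear time if the treewidth is bounded. We give a short proof of both results.
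The main step uses a priority queue to reduce the planar case to separators with three
vertices, so that no Voronoi diagram has to be constructed. The algorithm is
deterministic, and its running time for planar graphs improves to $\tilde O(n^{7/4})$.
\end{abstract}

\section{Introduction}

Consider a simple undirected graph $G=(V,E)$ on $n$ vertices whose edges have positive
real lengths, and write $d_G(u,v)$ for the length of a shortest path between $u$ and $v$.
The \DEF{inverse geodesic length} of $G$ is
\[
	\IGL(G) ~=~ \sum_{\{u,v\}\subseteq V,\ u\neq v} \frac{1}{d_G(u,v)},
\]
where pairs in different components contribute $0$. Up to normalization, this is the
Harary index of chemistry and the global efficiency of network analysis.

Cabello~\cite{Cabello22} showed how to compute $\IGL(G)$ without listing all distances in
two classes of graphs. For bounded treewidth he obtained near-linear time. For planar
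graphs, which is the harder case, he obtained $\tilde O(n^{9/5})$
time.\footnote{The notation $\tilde O$ suppresses factors polylogarithmic in $n$, and
$O_\eps$ allows constants that depend on $\eps$.}

\paragraph{Our contribution.}
We prove the following bounds, all with deterministic algorithms.
\begin{itemize}
	\item For planar graphs, $\tilde O(n^{7/4})$ time suffices to compute
		$\sum_{v\neq a}1/d_G(a,v)$ for every vertex $a$, and hence $\IGL(G)$
		(Theorem~\ref{thm:planar} and Corollary~\ref{cor:planar}).
	\item For treewidth at most $k$, we recover the bounds of~\cite{Cabello22}:
		$O(n\log^{k+2}n\log\log n)$ for fixed $k$, and $n^{1+\eps}2^{O_\eps(k)}$ in
		general (Theorem~\ref{thm:treewidth}).
\end{itemize}

Both come from one subroutine, which adds inverse distances across a small separator.
Planar separators are large, and our new step is to split them. Suppose that a vertex $a$
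reaches a set $U$ through vertices $s_1,\dots,s_b$, the \emph{sites}, that lie in this
order on a face. Let $F(L)$ be the sum of the inverse distances from $a$ to $U$ when we
may enter only through sites with index in $L$. We show that, if $|L|\ge3$, there are
three consecutive elements $i,j,k$ of $L$ with
\[
	F(L) ~=~ F(L\setminus\{j\})+F(\{i,j,k\})-F(\{i,k\}).
\]
To find $j$ we minimize a key that depends only on $j$ and its two neighbors. Repeating
this expresses the sum for all $b$ sites through $O(b)$ sums with at most three sites
each. The proof of the identity uses planarity only once: two walks whose ends alternate
around a face must meet.

\paragraph{Comparison to related work.}
The only earlier proof of the planar result that we know is the one in~\cite{Cabello22}.
It calls the algorithm of Gawrychowski et al.~\cite{GKMSW21} for additively weighted
Voronoi diagrams, which is the subject of a long paper. It then describes the cells by
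pieces of bisectors in the dual graph, enumerates all bisectors, and builds a search tree
over each. Voronoi diagrams have since been constructed in other
ways~\cite{BGMPW25,MP26}, and Zheng and Prigan~\cite{ZP26} used~\cite{MP26} to compute the
planar diameter in $\tilde O(n^{3/2})$ time. That route needs multiple-source shortest
paths with persistent dynamic trees, a search for Voronoi vertices, and a procedure to
merge diagrams. We use none of these tools, nor bisectors or dual graphs; their place is
taken by Lemmas~\ref{lem:cross} and~\ref{lem:ear}. For the diameter there is also a line
of work that replaces Voronoi diagrams by VC-dimension~\cite{LW24,Zheng26}, which we do
not need either.

Several of our ideas are borrowed. Treating each piece of an $r$-division against all
outside vertices is the scheme of~\cite{Cabello19,Cabello22}. The subroutine for small
separators is Cabello's~\cite{Cabello22}: it combines the range-searching method
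of~\cite{CK09,BHM20} with batched evaluation of rational functions as
in~\cite{AK18,MA16}. Sections~\ref{sec:prelim} and~\ref{sec:treewidth} are thus only a
shorter account of his method. Lemma~\ref{lem:cross} is a form of the crossing argument
of Li and Parter~\cite{LP19} and of the pseudoline property in~\cite{ZP26}, and we
normalize distances by one site as in~\cite{LW24,ZP26}. Removing sites in the order of a
key is modeled on the ear queue of Devillers~\cite{Devillers02} for Euclidean Delaunay
triangulations. The resulting formula is an analogue of the short inclusion--exclusion
formulas for unions of balls~\cite{NW92,Edelsbrunner95}. To our knowledge,
Lemma~\ref{lem:ear} and the reduction based on it are new.

\paragraph{Computation model.}
We work in the model of~\cite{Cabello22}. Comparisons, additions, subtractions and
multiplications in the ring generated by the edge lengths are exact and have unit cost.
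A fraction is stored as a numerator and a denominator, so we never divide.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} contains the subroutine for small separators. We apply it to
bounded treewidth in Section~\ref{sec:treewidth} and to planar graphs in
Section~\ref{sec:planar}. A reader interested in planar graphs can skip
Section~\ref{sec:treewidth}.

\section{Preliminaries}
\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. For $U\subseteq V$, let $N(U)$ be the set of vertices
outside $U$ that have a neighbor in $U$, and for $a\in V$ let
\[
	\IGL(a,U) ~=~ \sum_{v\in U\setminus\{a\}}\frac{1}{d_G(a,v)}.
\]
Components can be handled one at a time, so we assume that $G$ is connected. Distances
from a vertex are always computed with Dijkstra's algorithm.

\subsection{Algebraic computations}

Over any commutative ring, $O(m\log^2 m\log\log m)$ operations suffice to expand a
product of $m$ monic linear polynomials, and to evaluate a polynomial of degree at most
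$m$ at $m$ points~\cite[Theorem~8.23 and Section~10.1]{GG13}. In the next two lemmas, $A$
and $U$ are disjoint sets with $m$ elements in total.

\begin{lemma}
\label{lem:one}
	Given numbers $\alpha(a)$ and $\beta(v)$ with $\alpha(a)+\beta(v)>0$ for all $a\in A$
	and $v\in U$, we can compute $\sum_{v\in U}1/(\alpha(a)+\beta(v))$ for all $a\in A$ in
	$O(m\log^2 m\log\log m)$ time.
\end{lemma}
\begin{proof}
	Expand $Q(x)=\prod_{v\in U}(x+\beta(v))$. The sum for $a$ is
	$Q'(\alpha(a))/Q(\alpha(a))$, so we evaluate $Q$ and its derivative $Q'$ at all the
	points $\alpha(a)$.
\end{proof}

\subsection{Small separators}

\begin{lemma}
\label{lem:few}
	Given numbers $\alpha_i(a)$ and $\beta_i(v)$ with $\alpha_i(a)+\beta_i(v)>0$ for all
	$i\in[k]$, $a\in A$ and $v\in U$, we can compute
	\[
		\sum_{v\in U}\frac{1}{\min_{i\in[k]}\bigl(\alpha_i(a)+\beta_i(v)\bigr)}
		\qquad\text{for all $a\in A$}
	\]
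	in $O(m\log^{k+1}m\log\log m)$ time if $k$ is fixed, and in
	$m^{1+\eps}2^{O_\eps(k)}$ time for every $\eps>0$ in general.
\end{lemma}
\begin{proof}
	For each $i\in[k]$ we collect the pairs $(a,v)$ for which $i$ is the first index
	attaining the minimum. These are the pairs with
	\[
		\beta_i(v)-\beta_j(v) ~\le~ \alpha_j(a)-\alpha_i(a)\qquad\text{for all $j\neq i$},
	\]
	where the inequality is strict for $j<i$. Each of these $k-1$ conditions says that $v$
	precedes $a$ in a linear order on $A\cup U$: sort by the displayed values, and in a tie
	put $A$ first if $j<i$ and $U$ first if $j>i$.

	So, given $q$ orders, we must add $1/(\alpha_i(a)+\beta_i(v))$, for each $a$, over those
	$v$ that precede $a$ in all of them. We use multidimensional
	divide-and-conquer~\cite{Bentley80}. If $q=0$ we apply Lemma~\ref{lem:one}, and with at
	most one element there is nothing to do. Otherwise we split the elements into two halves
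	by the last order and recurse on each half. The only remaining pairs that can count have
	$v$ in the lower half and $a$ in the upper half. We handle them by a third call, on those
	elements, without the last order.

	Let $c(q,h)$ be the largest number of calls that contain a given element, when we start
	with at most $2^h$ elements. Then $c(0,h)=c(q,0)=1$ and
	$c(q,h)\le 1+c(q,h-1)+c(q-1,h)$, so $c(q,h)\le 2\binom{q+h}{q}-1$ by induction. A call
	spends $O(\log^2m\log\log m)$ time per element. With $q=k-1$ and
	$h=\lceil\log_2m\rceil$, the time for all $i$ together is
	\[
		O\Bigl(k\,\tbinom{q+h}{q}\,m\log^2m\log\log m\Bigr).
	\]
	For fixed $k$ we have $\binom{q+h}{q}=O(\log^{k-1}m)$. In general, taking
	$\delta=2^{\eps/2}-1$, the binomial theorem gives
	$\binom{q+h}{q}\le\delta^{-q}(1+\delta)^{q+h}\le m^{\eps/2}\,2^{O_\eps(k)}$.
\end{proof}

\section{Bounded treewidth}
\label{sec:treewidth}

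If $G$ has treewidth at most $k$, a tree decomposition of width at most $k$ can be found
in $O(n)$ time for fixed $k$~\cite{Bodlaender96}, and one of width at most $5k+4$ in
$2^{O(k)}n$ time in general~\cite{BDDFLP16}. We recurse on the decomposition, adding
shortcut edges as in~\cite{CK09}.

\begin{theorem}
\label{thm:treewidth}
	If $G$ has $n$ vertices and treewidth at most $k\ge1$, then $\IGL(G)$ can be computed in
	$O(n\log^{k+2}n\log\log n)$ time if $k$ is fixed, and in $n^{1+\eps}2^{O_\eps(k)}$ time
	for every $\eps>0$ in general.
\end{theorem}
\begin{proof}
	We may assume that we have a rooted decomposition of width at most $k$, after replacing
	$k$ by $5k+4$ for the second bound. Contract tree edges until no bag is contained in an
	adjacent one; at most $n$ bags remain. Now each child of a bag $X$ misses some $x\in X$.
	Group the children by a choice of such an $x$, and reattach each group along a path of
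	new bags $X\setminus\{x\}$ hanging from $X$, one new bag per child. The resulting
	decomposition has at most $2n$ nodes and maximum degree at most $k+2$, and adjacent bags
	share at most $k$ vertices. Assign each vertex of $G$ to one node whose bag contains it.

	A recursive call receives a subtree $T$ with $t$ nodes and a graph $G_T$ that has $T$ as
	a tree decomposition and whose distances agree with those of $G$. It returns the sum of
	$1/d_G(a,v)$ over the pairs of distinct vertices assigned to $T$. If $t=1$ we use brute
	force. Otherwise we cut the edge from a centroid of $T$ to its largest branch. This
	leaves subtrees $T_1$ and $T_2$ with at least $(t-1)/(k+2)$ nodes each. Let $S$ be the
	intersection of the two bags at that edge, and compute the distances in $G_T$ from each
	vertex of $S$. If $a$ is assigned to $T_1$ and $v$ to $T_2$, then $a\neq v$ and every
	path between them meets $S$, so
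	\[
		d_G(a,v) ~=~ \min_{s\in S}\bigl(d_G(a,s)+d_G(s,v)\bigr) ~>~ 0.
	\]
	Lemma~\ref{lem:few} handles all these pairs. We then recurse on each $T_i$. Its graph is
	the subgraph of $G_T$ induced by the bags of $T_i$, with all pairs $s,s'\in S$ joined by
	an edge of length $d_G(s,s')$. Distances are preserved, because a path can leave and
	reenter this subgraph only at $S$.

	The recursion has depth $O(k\log n)$. The calls at one level have disjoint subtrees and
	disjoint sets of assigned vertices. Hence a level costs the bound of
	Lemma~\ref{lem:few} with $m=n$, plus $k^{O(1)}n\log n$ for the rest.
\end{proof}

\section{Planar graphs}
\label{sec:planar}

We begin with the facts about planar graphs that we need. Then we show how to remove one
site, which is the heart of the proof. Iterating this deals with one separation, and an
$r$-division finishes the algorithm.

\subsection{Preliminaries on planar graphs}

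In linear time a planar graph can be embedded, and extended by new edges to a maximal
planar graph. A maximal planar graph with at least four vertices is $3$-connected. We use
the classical $r$-divisions in the following form, where the sets $U_i$ are the nonempty
interiors of the pieces. No condition on holes is needed.

\begin{theorem}[Frederickson~\cite{Frederickson87}; see also~\cite{KMS13}]
\label{thm:division}
	Given a maximal planar graph with $n$ vertices and $r\in[n]$, we can partition its
	vertices in $O(n\log n)$ time into a set $B$ of size $O(n/\sqrt r)$ and $O(n/r)$
	nonempty sets $U_i$ with $|U_i|=O(r)$, $N(U_i)\subseteq B$ and $|N(U_i)|=O(\sqrt r)$.
\end{theorem}

Until the end of Section~\ref{sec:remove}, $H$ is a connected plane graph with positive
edge lengths, possibly with parallel edges, and $s_1,\dots,s_b$ is a cycle that bounds a
face of $H$. Its vertices are the \DEF{sites}. We write $\beta_i(v)=d_H(s_i,v)$.

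\begin{lemma}
\label{lem:cross}
	Let $u,v\in V(H)$ and put $g(i)=\beta_i(v)-\beta_i(u)$. If $j,k,\ell\in[b]$ and $k$ lies
	strictly between $j$ and $\ell$, then
	\[
		\min\{g(j),g(\ell)\} ~\le~ \max\{g(1),g(k)\}.
	\]
\end{lemma}
\begin{proof}
	This is clear if $1\in\{j,\ell\}$. Otherwise, join $s_j$ and $s_\ell$ to $u$, and join
	$s_1$ and $s_k$ to $v$, by shortest paths. We get two walks whose ends alternate around a
	face, so they share a vertex $z$. Say that $z$ lies on the path from $s_p$ to $u$ and on
	the path from $s_q$ to $v$, where $p\in\{j,\ell\}$ and $q\in\{1,k\}$. Exchanging the parts
	after $z$ gives $\beta_p(v)+\beta_q(u)\le\beta_p(u)+\beta_q(v)$, that is, $g(p)\le g(q)$.
\end{proof}

\subsection{Removing one site}
\label{sec:remove}

Fix a set $U\subseteq V(H)$ and positive weights $\alpha_1,\dots,\alpha_b$. For nonempty
$L\subseteq[b]$, $i\in[b]$ and $v\in U$ define
\[
	F(L) ~=~ \sum_{v\in U}\frac{1}{\min_{i\in L}\bigl(\alpha_i+\beta_i(v)\bigr)},
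	\qquad\qquad
	y_i(v) ~=~ \alpha_i+\beta_i(v)-\beta_1(v).
\]
For a fixed $v$, comparing the values $y_i(v)$ is the same as comparing the values
$\alpha_i+\beta_i(v)$.

An element $j\in L$ is \DEF{inner} if it has both a predecessor $j^-$ and a successor
$j^+$ in $L$. For such $j$ let
\[
	\mu_j(v) ~=~ \min\{y_{j^-}(v),\,y_{j^+}(v)\}.
\]
We say that $v$ \DEF{dips} at $j$ if $y_j(v)<\mu_j(v)$, and we set
\[
	\key(j) ~=~ \max\{\mu_j(v)\mid v\in U\text{ dips at }j\},
\]
with $\max\emptyset=-\infty$. These notions depend on $L$ only through $j^-$ and $j^+$.

The next lemma says that, at an element of smallest key, a local comparison decides the
global one. It makes no assumption about ties.

\begin{lemma}
\label{lem:ear}
	Let $j$ have the smallest key among the inner elements of $L$. If $u\in U$ dips at $j$,
	then $y_\ell(u)\ge\mu_j(u)$ for all $\ell\in L\setminus\{j\}$.
\end{lemma}
\begin{proof}
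	Take a counterexample $L,j,u$ with $|L|$ minimum. Among the $\ell\in L\setminus\{j\}$ with
	$y_\ell(u)<\mu_j(u)$, choose one closest to $j$. Let $L'$ consist of $j$, $\ell$ and the
	elements of $L$ between them. Since $\ell\notin\{j^-,j^+\}$, the set $L'$ has inner
	elements, and they have the same neighbors and keys as in $L$. Let $k$ be one of them
	with smallest key. Because $u$ dips at $j$, and by the choice of $\ell$,
	\begin{equation}
	\label{eq:u}
		y_j(u),\ y_\ell(u) ~<~ \mu_j(u) ~\le~ y_k(u).
	\end{equation}
	We have $\key(k)\ge\key(j)\ge\mu_j(u)$, so some $v\in U$ dips at $k$ and has
	$\mu_k(v)\ge\mu_j(u)$. As $j$ is inner in $L$ but not in $L'$, we have $|L'|<|L|$. Thus the
	lemma holds for $L',k,v$, and
	\begin{equation}
	\label{eq:v}
		y_j(v),\ y_\ell(v) ~\ge~ \mu_k(v) ~>~ y_k(v).
	\end{equation}
	Put $\theta=\mu_k(v)-\mu_j(u)\ge0$. In the notation of Lemma~\ref{lem:cross} we have
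	$y_i(v)-y_i(u)=g(i)-g(1)$. Subtracting~\eqref{eq:u} from~\eqref{eq:v} therefore gives
	\[
		g(j),\ g(\ell) ~>~ g(1)+\theta ~>~ g(k).
	\]
	Since $\theta\ge0$, this contradicts Lemma~\ref{lem:cross}.
\end{proof}

\begin{corollary}
\label{cor:identity}
	If $j$ has the smallest key among the inner elements of $L$, then
	\[
		F(L)-F(L\setminus\{j\}) ~=~ F(\{j^-,j,j^+\})-F(\{j^-,j^+\}).
	\]
\end{corollary}
\begin{proof}
	Consider one $v\in U$. If $v$ does not dip at $j$, then $j^-$ or $j^+$ is at least as
	good as $j$, and $v$ contributes $0$ to both sides. If $v$ dips at $j$, then by
	Lemma~\ref{lem:ear} the minimum over $L$ is attained at $j$, and the minimum over
	$L\setminus\{j\}$ is attained at $j^-$ or $j^+$. Again $v$ contributes the same to both
	sides.
\end{proof}

\subsection{Across a separation}

We compute keys with two-dimensional range trees~\cite[Chapter~5]{BCKO08}. Given $r$ points
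in the plane, each with a value, build a balanced search tree on the first coordinate.
At each node, store the points below it sorted by the second coordinate, with the prefix
maxima of their values. This takes $O(r\log^2r)$ time. Afterwards, the largest value in a
quadrant $(-\infty,x)\times(-\infty,x']$ is found with $O(\log r)$ binary searches.

\begin{lemma}
\label{lem:separation}
	Let $G$ be a connected planar graph with $n$ vertices. Let $A\subseteq V$ induce a
	connected subgraph, with $b=|N(A)|\ge3$, and let $U\subseteq V\setminus A$ have $r\ge1$
	vertices. We can compute $\IGL(a,U)$ for all $a\in A$ in $\tilde O(bn+b^3r)$ time.
\end{lemma}
\begin{proof}
	\emph{The face.}
	Contract $A$ to one vertex $c$, discard loops and repeated edges, and embed the result.
	Let $s_1,\dots,s_b$ be the vertices of $N(A)$ in their cyclic order around $c$. For each
	$i$ (modulo $b$), draw an edge $s_is_{i+1}$ of length $d_G(s_i,s_{i+1})$ alongside the
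	path $s_i\,c\,s_{i+1}$. Then delete $c$. We get a connected plane graph $H$ in which the
	new cycle bounds a face. In $\tilde O(bn)$ time we obtain $H$ and all the numbers
	$\alpha_i(a)=d_G(a,s_i)>0$ and $\beta_i(v)=d_H(s_i,v)$. For $a\in A$ and $v\in U$,
	\[
		d_G(a,v) ~=~ \min_{i\in[b]}\bigl(\alpha_i(a)+\beta_i(v)\bigr).
	\]
	Here ``$\le$'' holds because $d_H\ge d_G$. For ``$\ge$'', take a shortest path from $a$
	to $v$. Its last vertex in $A$ is followed by some $s_i$, and from there on it lies in $H$.
	Thus $\IGL(a,U)=F_a([b])$, where $F_a$ is the function $F$ for the weights
	$\alpha_i=\alpha_i(a)$.

	\emph{The keys.}
	If the two neighbors of $j$ are $i$ and $k$, then $\key(j)$ is the larger of
	\[
		\max\{\,y_i(v)\mid v\in U,\ y_j(v)<y_i(v)\le y_k(v)\,\}
	\]
	and the same expression with $i$ and $k$ exchanged. The condition on $v$ says that
	\[
		\bigl(\beta_j(v)-\beta_i(v),\ \beta_i(v)-\beta_k(v)\bigr)
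		~\in~ (-\infty,\,\alpha_i-\alpha_j)\times(-\infty,\,\alpha_k-\alpha_i].
	\]
	Give this point the value $\beta_i(v)-\beta_1(v)$, which equals $y_i(v)-\alpha_i$. Neither
	the point nor its value depends on $a$. We build one range tree for each ordered triple
	$(i,j,k)$, in $\tilde O(b^3r)$ time in total. Now any key, for any $a$, takes
	$\tilde O(1)$ time.

	\emph{The removals.}
	For each $a\in A$, start with $L=[b]$ and repeatedly remove an inner element $j$ of
	smallest key, recording the triple $(j^-,j,j^+)$, until $L=\{1,b\}$. A removal changes at
	most two other keys. With a linked list and a priority queue, we therefore spend
	$\tilde O(b)$ time for each $a$. If $\mathcal T_a$ is the set of the $b-2$ recorded triples,
	Corollary~\ref{cor:identity} gives
	\begin{equation}
	\label{eq:sum}
		\IGL(a,U) ~=~ F_a(\{1,b\})+\sum_{(i,j,k)\in\mathcal T_a}
			\Bigl(F_a(\{i,j,k\})-F_a(\{i,k\})\Bigr).
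	\end{equation}

	\emph{The sums.}
	For each $I\subseteq[b]$ of size two or three, let $A_I$ be the set of $a\in A$ such that
	$F_a(I)$ occurs in~\eqref{eq:sum}. Lemma~\ref{lem:few} yields $F_a(I)$ for all $a\in A_I$ in
	$\tilde O(r+|A_I|)$ time. There are $O(b^3)$ sets $I$, and $\sum_I|A_I|\le2b|A|$. Hence we
	can evaluate~\eqref{eq:sum} for all $a$ in $\tilde O(b^3r+bn)$ time.
\end{proof}

\subsection{Final algorithm}

\begin{theorem}
\label{thm:planar}
	For a planar graph $G=(V,E)$ with $n$ vertices and positive edge lengths, the values
	$\IGL(a,V)$ for all $a\in V$ can be computed in $\tilde O(n^{7/4})$ time.
\end{theorem}
\begin{proof}
	We may assume that $G$ is connected and $n\ge4$. Make $G$ maximal planar, giving each new
	edge the total length of the original edges. No distance changes, and $G$ is now
	$3$-connected. Apply Theorem~\ref{thm:division} and compute the distances from each vertex
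	of $B$. In $\tilde O(n^2/\sqrt r)$ time this gives $\IGL(a,B)$ for all $a\in V$. Since
	\[
		\IGL(a,V) ~=~ \IGL(a,B)+\sum_i\IGL(a,U_i),
	\]
	it remains to fix $U=U_i$ and compute $\IGL(a,U)$ for all $a\in V$. Let $S=N(U)$.

	For $a\in S$ the distances are already known. For $a,v\in U$, a shortest path either stays
	in $U$ or meets $S$. So $d_G(a,v)$ is the smaller of $d_{G[U]}(a,v)$ and
	$\min_{s\in S}(d_G(a,s)+d_G(s,v))$, and all these distances take $\tilde O(r^{5/2})$ time.

	Every other vertex lies in one of the components $A_1,\dots,A_t$ of $G-(U\cup S)$. The set
	$N(A_j)\subseteq S$ separates $A_j$ from $U$, so its size $b_j$ is at least $3$.
	Contracting each $A_j$ and keeping one edge to each of its neighbors gives a simple planar
	bipartite graph with $t+|S|$ vertices and $e=\sum_jb_j\ge3t$ edges. By Euler's formula,
	$e\le2(t+|S|)\le 2e/3+2|S|$, so $e\le6|S|=O(\sqrt r)$. Applying
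	Lemma~\ref{lem:separation} to each $A_j$ therefore takes
	$\tilde O(en+e^3r)=\tilde O(n\sqrt r+r^{5/2})$ time in total.

	Over the $O(n/r)$ sets $U_i$ we spend $\tilde O(n^2/\sqrt r+nr^{3/2})$ time, which is
	$\tilde O(n^{7/4})$ for $r=\lceil\sqrt n\,\rceil$.
\end{proof}

\begin{corollary}
\label{cor:planar}
	The inverse geodesic length of an $n$-vertex planar graph with positive edge lengths can
	be computed in $\tilde O(n^{7/4})$ time, and in particular in $\tilde O(n^{9/5})$ time.
\end{corollary}
\begin{proof}
	The values in Theorem~\ref{thm:planar} add up to $2\IGL(G)$.
\end{proof}

\section{Conclusions}

The proof of Corollary~\ref{cor:identity} uses no property of the function $1/x$. The planar
algorithm thus computes $\sum f(d_G(u,v))$ in $\tilde O(n^{7/4})$ time for every function $f$
that has a near-linear analogue of Lemma~\ref{lem:one}. For $f(x)=x$ that analogue is
trivial, and we get an elementary subquadratic algorithm for the Wiener index. It is slower
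than the $\tilde O(n^{5/3})$ algorithm of~\cite{GKMSW21}.

We have aimed for a short proof rather than the smallest exponent. The term $b^3r$ in
Lemma~\ref{lem:separation} is the price of treating each triple of sites separately. We do
not know whether the $\tilde O(n^{3/2})$ bound for the diameter~\cite{ZP26} can be matched
for the inverse geodesic length.

\end{document}
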